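# What an Audit of Algorithmic Collusion Guarantees: Two Sellers versus Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator can audit a pricing algorithm by testing its data for low calibrated regret. Sellers who all pass are close to a correlated equilibrium. This paper asks whether that keeps their profits near the competitive (Nash) level, for unit-demand buyers with arbitrarily correlated valuations. With two sellers the audit works in every market: if competition leaves the sellers a fraction $f$ of the monopoly profit, audited sellers earn at most a fraction $O(f\log(e+1/f))$. With $n\ge 3$ sellers it can fail almost completely. There are markets in which every Nash equilibrium earns an arbitrarily small fraction of the monopoly profit, while sellers with zero calibrated regret at their true costs earn nearly $n/(n+1)$ of it. No unilateral audit that accepts optimization rules this cartel out. Such a failure requires very high prices to be posted: for any number of sellers, the loss to consumers is at most a constant times the geometric mean of the competitive profit and the highest markup.

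## 1 Introduction

Pricing algorithms can learn to sustain high prices without any agreement among their owners (Calvano et al., 2020). Hartline, Long, and Zhang (2024) proposed to regulate them by auditing their data. A seller passes if she has low *calibrated regret*, meaning that no rule of the form "whenever you posted $p$, post $p'$ instead" would have earned her much more. Good learning algorithms meet this requirement whatever their rivals do, and a regulator can check it statistically.

The purpose of the audit is to prevent supra-competitive prices. What it certifies is an approximate correlated equilibrium, whereas harm from collusion is usually measured against Nash equilibrium. The two notions agree in some special markets, such as Bertrand competition with identical goods. But a regulator audits from data precisely because it does not know the demand system. The case for the audit therefore rests on the following question: *in an unknown market with differentiated goods, how much can sellers earn while all of them pass?*

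This paper shows that the answer changes between two and three sellers.

- **Two sellers** (Theorem 3.1). In every market, audited sellers earn at most a logarithmic factor more than in the least profitable Nash equilibrium. No regularity, symmetry, or independence of valuations is assumed.
- **Three or more sellers** (Theorem 4.1). No comparable guarantee exists. Three sellers with zero calibrated regret can earn nearly 75% of the monopoly profit in a market where every Nash equilibrium earns almost nothing. With more sellers the share approaches 100%.
- **Bounded markups** (Theorem 3.2). For any number of sellers, overcharge plus deadweight loss is bounded in terms of the competitive profit and the highest markup posted.

The cartel in the second result uses none of the known ways around the audit. Costs are known, every seller is audited, nobody has information about the current buyer, and nobody is ever punished. A software vendor that privately recommends prices can run it, and each seller finds it optimal to follow every recommendation.

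The cartel also exposes a limit of the whole approach. Hartline et al. ask that an audit be unilateral, allow side information, and never treat optimization as collusion. Every audit with these properties passes the cartel (Corollary 4.3). For a duopoly they can be had together with a guarantee on profits in every market. For a triopoly they cannot.

### 1.1 Related literature

The audit is due to Hartline, Long, and Zhang (2024), and a related proposal is discussed by Chassang and Ortner (2023). Several ways for high prices to survive are known. Sellers may act as though their costs were higher (Hartline, Wang, and Zhang, 2025). A seller with high regret may exploit one with low regret (Arunachaleswaran et al., 2025). A conspiracy may pass a threshold loose enough to accept noisy honest bidders (Xu et al., 2026). Hartline, Wang, and Zhang (2026) study a stricter requirement, that no seller outperform her best fixed price, and show that a broad class of learners cannot meet it. The cartel constructed here meets even that requirement to any desired accuracy.

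Existing guarantees concern special demand systems. With identical goods, correlated equilibria are competitive (Jann and Schottmüller, 2015; Feldman, Lucier, and Nisan, 2016; see also Maiti et al., 2026). The same holds in supermodular pricing games with a unique Nash equilibrium (Milgrom and Roberts, 1990). The weaker condition of no external regret allows high prices even with identical goods (Nadav and Piliouras, 2010; Nisan and Zerah, 2026).

Ashlagi, Monderer, and Tennenholtz (2008) compare correlated and Nash payoffs in general games. Pavlov (2013) shows that, in symmetric all-pay auctions without a reserve, correlation can help three bidders but not two. Ortner, Sugaya, and Wolitzky (2024) study mediated cartels that can fine deviators. We know of no earlier comparison of correlated and Nash profits in price competition that covers all demand systems of unit-demand buyers.

The proofs borrow three ideas. The upper bounds average over deviations that cap a seller's price, as Bergemann, Brooks, and Morris (2021) do to obtain a square-root bound for identical goods. The cartel's market is built from consideration sets and uses the dispersed prices of Burdett and Judd (1983); see also Armstrong and Vickers (2022). Its recommendations overlap as in the electronic mail game of Rubinstein (1989).

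## 2 Preliminaries

### 2.1 Price Competition with Differentiated Goods

There are $n\ge2$ sellers with constant unit costs known to the regulator. We measure values and prices net of cost, so prices are markups. In each round:

- Each seller $i$ posts a price $p_i$ from a finite set $\mathcal P\subset[0,\bar v]$ that contains $0$ and $\bar v$. Consecutive levels differ by at most the *mesh* $h>0$.
- A buyer draws valuations $(v_1,\dots,v_n)$, each at most $\bar v$, from a fixed distribution, independently of the prices. We call this distribution the *market*.
- The buyer purchases from a seller maximizing $v_i-p_i$, provided the maximum is nonnegative. Ties between sellers are split evenly.

Let $u_i(p)$ be seller $i$'s expected profit, which is defined for all nonnegative price vectors $p$. Let $\Pi(p)=\sum_i u_i(p)$.

### 2.2 Outcomes that Pass the Audit

An *outcome* is a distribution $\mu$ on $\mathcal P^n$, such as the empirical distribution of the posted price profiles. Its total profit is $\Pi(\mu)=\mathbb E_\mu[\Pi(p)]$.

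**Definition 2.1.** The *calibrated regret* of seller $i$ is
$$R_i(\mu)=\max_{\sigma:\mathcal P\to\mathcal P}\ \mathbb E_\mu\big[u_i(\sigma(p_i),p_{-i})-u_i(p)\big].$$
The *audit error* of the outcome is $\varepsilon=\sum_iR_i(\mu)+nh$.

All regrets are zero exactly when $\mu$ is a correlated equilibrium. Learning algorithms can drive them to zero (Foster and Vohra, 1997; Blum and Mansour, 2007). The term $nh$ allows us to consider deviations to prices outside $\mathcal P$.

**Lemma 2.2.** For any maps $\sigma_i:\mathcal P\to[0,\bar v]$, we have $\sum_i\mathbb E_\mu[u_i(\sigma_i(p_i),p_{-i})-u_i(p)]\le\varepsilon$.

### 2.3 Competitive and Collusive Benchmarks

**Definition 2.3.** The *competitive profit* $\Pi_{\rm eq}$ is the lowest total profit in any mixed Nash equilibrium of the one-round game. The *monopoly profit* is $\Pi_{\rm mon}=\sup_{p\ge0}\Pi(p)$.

Let $v_{(1)}\ge v_{(2)}$ be the two largest of the numbers $v_1,\dots,v_n,0$. The *gap* $g=v_{(1)}-v_{(2)}$ is the buyer's attachment to her favorite seller, with $g=0$ if no value is positive. (In that case we set $v_{(2)}=0$.) A low competitive profit forces gaps to be small.

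**Lemma 2.4.** Let $\delta=\Pi_{\rm eq}+nh$. Then $\Pr[g\ge t]\le\delta/t$ for every $t>0$.

## 3 Guarantees of the Audit

The first result shows that the audit removes nearly all of the gain from collusion in any duopoly where that gain is large.

**Theorem 3.1.** There is a universal constant $C$ such that, in every market with two sellers, every outcome with audit error $\varepsilon$ satisfies
$$\Pi(\mu)\le C\left(\Pi_{\rm eq}\log\Big(e+\frac{\Pi_{\rm mon}}{\Pi_{\rm eq}}\Big)+\sqrt{\varepsilon\,\Pi_{\rm mon}}\right).$$
The first term is read as zero when $\Pi_{\rm eq}=0$.

The bound does not depend on the range of prices or on the number of price levels. The proof measures a price by the largest revenue obtainable, at or below that price, from buyers willing to buy either good. On this scale every duopoly resembles Bertrand competition with identical goods, up to errors controlled by Lemma 2.4.

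With more sellers, different pairs compete for different buyers and there is no common revenue scale. A weaker guarantee survives, stated in terms of the prices themselves. Let $U=\max(0,\max_i(v_i-p_i))$ be the buyer's utility. The *consumer loss* $Q=v_{(1)}-U$ compares it with her utility under pricing at cost. Its expectation is the sellers' profit plus the deadweight loss.

**Theorem 3.2.** In every market with any number of sellers, let $\mu$ be an outcome with audit error $\varepsilon$ in which no price exceeds $\bar p$. Then
$$\Pi(\mu)\le\mathbb E[Q]\le 8\sqrt{\bar p\,(\Pi_{\rm eq}+nh)}+2\sqrt{\bar p\,\varepsilon}.$$

The regulator observes $\bar p$. The theorem is informative when the competitive profit is small relative to the highest markup. It says little when a few buyers are charged far more than the rest, and the next section exploits this case.

## 4 A Cartel that Passes the Audit

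**Theorem 4.1.** For every $n\ge3$ and $\gamma>0$ there is a market with $n$ sellers, with price sets of arbitrarily small mesh, for which the following hold.

1. Every mixed Nash equilibrium has total profit at most $\gamma\,\Pi_{\rm mon}$.
2. There is an outcome $\mu$ in which every seller has zero calibrated regret and
$$\Pi(\mu)\ge\Big(\frac n{n+1}-\gamma\Big)\Pi_{\rm mon}.$$
3. Under $\mu$, each seller has a fixed price that would earn her at most $\gamma\,\Pi_{\rm mon}$ less than she earns.

We describe the idea for three sellers. Almost every buyer compares just two sellers and regards their goods as identical. In a Nash equilibrium, the seller whose prices reach highest sells almost nothing at her highest price, so her profit is almost zero. She could undercut either rival, so their prices must be almost zero too.

The cartel would escape this argument if there were a "high price" at which the sellers beat one another cyclically, as in rock–paper–scissors. Suppose two sellers at a time are told to post it. A seller so instructed is equally likely to face the rival she beats and the rival who beats her. If these two contests are over different buyers, and a price cut that wins the second gives up the revenue from the first, she has no reason to cut.

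Real prices are not cyclic, but a long descending *ladder* of prices can imitate a cycle. The rungs are assigned to the sellers in rotation. Each rung has its own small group of buyers, sized so that all rungs yield about the same revenue. The cartel activates two adjacent rungs, and a seller does not know whether hers is the upper or the lower one. Only the top rung never wins. A few captive buyers suffice to keep its owner there, and their importance vanishes as the ladder grows.

With two sellers this device fails. The rival a seller beats is also the rival who beats her, so a single price cut wins in both events.

Theorem 4.1 constrains audits other than the test of calibrated regret.

**Definition 4.2.** An audit is *unilateral* if its verdict on a seller depends only on her cost, her own signals and prices, and the demand functions she faces. It *accepts optimization* if the following kind of seller passes with probability tending to one over time: she faces independent, identically distributed pairs of a private signal and a demand function, and always posts a price that is optimal given her signal.

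**Corollary 4.3.** In the market of Theorem 4.1, let a vendor draw a profile from $\mu$ in each round and privately recommend to each seller her own price. Following the recommendation is a best response in every round. Every unilateral audit that accepts optimization passes all the sellers with probability tending to one.

The vendor is not needed to achieve vanishing calibrated regret. The algorithms can instead step through a common list of profiles whose frequencies converge to $\mu$. They can also add the uniform exploration required by the empirical test of Hartline et al. (2024), since the regret this adds vanishes with the exploration rate.

## 5 Conclusion

Low calibrated regret certifies nearly competitive profits in every duopoly. From three sellers on, it is compatible with most of the monopoly profit, and so is every unilateral audit that accepts optimization. A regulator who wants a guarantee in larger markets must use something more, such as a restriction on demand, a bound on markups, or a comparison across sellers.

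The market in Theorem 4.1 is a worst case with an enormous range of prices. Theorem 3.2 shows that a wide range is unavoidable. It would be valuable to know whether standard restrictions, such as a log-concave distribution of valuations, give a constant-factor guarantee for any number of sellers. We also leave open whether the logarithm in Theorem 3.1 is necessary and whether $n/(n+1)$ is the largest attainable share.

## A Proofs

### A.1 Lemmas 2.2 and 2.4

For Lemma 2.2, round each $\sigma_i(p_i)$ down to $\mathcal P$. Demand does not fall, so profit falls by at most $h$. The rounded map gains at most $R_i(\mu)$. Sum over $i$.

For Lemma 2.4, we may assume $t\le\bar v$. Suppose seller $i$ posts the highest level strictly below $t$. Whatever her rivals post, she sells to every buyer with $v_i=v_{(1)}$ and $g\ge t$. Her profit in any Nash equilibrium is therefore at least $t\Pr[v_i=v_{(1)},\,g\ge t]-h$. Sum over $i$. ∎

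### A.2 Theorem 3.1

Write $M=\Pi_{\rm mon}$, $\delta=\Pi_{\rm eq}+2h$, and $\Lambda=\log(e+M/\delta)$. We first prove
$$\Pi(\mu)=O\big(\delta\Lambda+\sqrt{\varepsilon M}\big).\tag{1}$$
Since $\Pi(\mu)\le M$, we may assume $\delta<M$ and $\varepsilon<M$.

**The revenue scale.** Let $r(x)=x\Pr[v_{(2)}\ge x]$ for $x\ge 0$. Both sellers posting $x$ earns at least $r(x)$, so $r\le M$. The function $r$ is upper semicontinuous and left-continuous.

Define the *level* of a price $p$ by $\ell(p)=\max_{x\le p}r(x)$, and let $\bar y=\ell(\bar v)\le M$. For $0<y\le\bar y$, let $x(y)$ be the least $x$ with $r(x)\ge y$. Then $r(x(y))=y$, and $\ell(p)\ge y$ exactly when $p\ge x(y)$. The ratio $y/x(y)=\Pr[v_{(2)}\ge x(y)]$ is nonincreasing in $y$. Hence
$$x(y)\le\frac{y}{\ell(p)}\,p\quad\text{if }0<y\le\ell(p),\qquad\qquad p'\le\frac{\ell(p')}{\ell(p)}\,p\quad\text{if }\ell(p')<\ell(p).\tag{2}$$
The second inequality follows from the first, because $p'<x(y)$ for every $y\in(\ell(p'),\ell(p)]$.

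**Three bounds.** Fix a profile $p$. Let $y_i=\ell(p_i)$, $Y=\min(y_1,y_2)$, and $Y'=\max(y_1,y_2)$. Let $j$ denote the rival of $i$.

(a) *If $0<y<y_j$, then $u_i(x(y),p_j)\ge y-\delta y/(y_j-y)$.*

At $x=x(y)$, seller $i$ sells to every buyer with $v_{(2)}\ge x$ and $g<p_j-x$. By Lemma 2.4 she earns at least $y-\delta x/(p_j-x)$. Now apply (2).

(b) *If $y_i>y_j$, then $u_i(p)\le\delta y_i/(y_i-y_j)$.*

Every buyer of seller $i$ has $g\ge p_i-p_j$, so $u_i(p)\le\delta p_i/(p_i-p_j)$. Again apply (2).

(c) *$\Pi(p)\le Y+2\sqrt{\delta Y}+2\delta$.*

Let $P\le P'$ be the two prices. Every purchaser has $v_{(1)}\ge P$, and those who pay $P'>P$ have $g\ge P'-P$. Thus $\Pi(p)\le P\Pr[v_{(1)}\ge P]+\delta$. For $P>0$ and $\theta\in(0,1)$,
$$P\Pr[v_{(1)}\ge P]\le P\Pr[v_{(2)}\ge\theta P]+P\Pr[g\ge(1-\theta)P]\le\frac Y\theta+\frac\delta{1-\theta}.$$
The infimum of the right side over $\theta$ is $(\sqrt Y+\sqrt\delta)^2$.

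**Averaging over price caps.** For $0<y\le\bar y$, consider the remapping that sends every price of level greater than $y$ to $x(y)$ and fixes all other prices. Let $\Gamma_y(p)$ be the sum of the two sellers' gains from applying it unilaterally. Lemma 2.2 gives $\mathbb E\,\Gamma_y\le\varepsilon$. Fix $s\ge\delta$. We bound $\int_s^{\bar y}\Gamma_y(p)\,dy$ from below in three ranges.

For $s\le y<Y$, both sellers deviate. Profits are nonnegative, so by (a) each then earns at least
$$y-\min\Big(Y,\frac{\delta Y}{Y-y}\Big)\ \ge\ y-\frac{Y\sqrt\delta}{\sqrt{Y-y}}.$$
Since $Y>\delta$, (c) gives $\Pi(p)\le Y+4\sqrt{\delta Y}$. We have $\int_s^Y(2y-Y)\,dy=s(Y-s)$ and $\int_0^Y(Y-y)^{-1/2}dy=2\sqrt Y$. So when $Y>s$, this range contributes at least $s(Y-s)-8\sqrt\delta\,Y^{3/2}$.

For $\max(s,Y)\le y<Y'$, only the seller with the higher level deviates. By (b) she loses at most $\delta Y'/(Y'-Y)$, so this range contributes at least $-\delta Y'$. For $y\ge Y'$, nobody deviates.

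Taking expectations, for all $s\ge\delta$,
$$s\,\mathbb E(Y-s)_+\le8\sqrt\delta\;\mathbb E\big[Y^{3/2}\mathbf 1\{Y>s\}\big]+\delta\,\mathbb EY'+\varepsilon M.\tag{3}$$

Let $s_0=48^2\delta$ and $S=\sup_{s\ge s_0}s\,\mathbb E(Y-s)_+$, which is finite because $Y\le M$. Taylor's formula gives
$$Y^{3/2}\mathbf 1\{Y>s_0\}\le s_0^{3/2}+\tfrac32\sqrt{s_0}\,(Y-s_0)_++\tfrac34\int_{s_0}^\infty t^{-1/2}(Y-t)_+\,dt.$$
The expectation of the right side is at most $s_0^{3/2}+3S/\sqrt{s_0}$. Substituting in (3) yields $S\le O(\delta^2)+S/2+\delta\,\mathbb EY'+\varepsilon M$. Hence
$$S=O\big(\delta^2+\delta\,\mathbb EY'+\varepsilon M\big).\tag{4}$$

**The higher price.** Let $2\delta\le y\le\bar y$. By (a), a seller who always posts $x(y)$ earns at least $(y/2)\Pr[y_j\ge2y]$. By Lemma 2.2 this is at most $\Pi(\mu)+\varepsilon$. So $\Pr[y_j\ge t]\le4(\Pi(\mu)+\varepsilon)/t$ for $t\ge4\delta$. Integrating up to $M$ and summing over $j$,
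$$\mathbb EY'\le8\delta+8(\Pi(\mu)+\varepsilon)\Lambda.\tag{5}$$

**Combining the bounds.** For $s\ge s_0$ we have $\mathbb EY\le s+S/s$, so $\mathbb EY\le s_0+2\sqrt S$. By (c), $\Pi(\mu)\le2\,\mathbb EY+3\delta=O(\delta+\sqrt S)$. Using (4), (5), and $\delta\Lambda\le2M$,
$$\Pi(\mu)^2=O\big(\delta^2+\delta\Lambda\,\Pi(\mu)+\varepsilon M\big).$$
This implies (1).

Finally, $\phi(t)=t\log(e+M/t)$ is increasing and subadditive, and $2h\le\varepsilon$. For $\varepsilon<M$ we therefore have
$$\delta\Lambda=\phi(\delta)\le\phi(\Pi_{\rm eq})+\phi(\varepsilon)\le\phi(\Pi_{\rm eq})+2\sqrt{\varepsilon M}.$$
For $\varepsilon\ge M$ the theorem is trivial. ∎

### A.3 Theorem 3.2

A buyer who purchases from seller $j$ pays $v_j-U\le Q$. This proves the first inequality. Also $0\le Q\le\bar p$, since the buyer could purchase her favorite good.

For $0<x\le\bar p$, consider the remapping $p_i\mapsto\min(p_i,x)$, and fix the prices and the buyer. Any seller $i$ with $v_i-x>U$ has $p_i>x$, so she deviates and wins this buyer. The buyer's favorite seller satisfies this condition when $x<Q$. Her second favorite satisfies it when $x<Q-g$. The deviators together give up at most the price originally paid, and only if that price exceeds $x$. So their gains sum to at least
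$$(2x-Q)\,\mathbf 1\{x<Q\}-x\,\mathbf 1\{Q-g\le x<Q\}.$$
Integrating over $x\in[s,\bar p]$ and applying Lemma 2.2 gives, for all $s>0$,
$$s\,\mathbb E(Q-s)_+\le\mathbb E\big[Q\min(g,\bar p)\big]+\varepsilon\bar p.$$

Let $S=\sup_{s>0}s\,\mathbb E(Q-s)_+$. For any event $E$,
$$\mathbb E[Q\mathbf 1_E]\le\inf_{s>0}\big(s\Pr[E]+S/s\big)=2\sqrt{S\Pr[E]}.$$
By Lemma 2.4,
$$\mathbb E\big[Q\min(g,\bar p)\big]=\int_0^{\bar p}\mathbb E\big[Q\,\mathbf 1\{g\ge t\}\big]\,dt\le\int_0^{\bar p}2\sqrt{S\delta/t}\;dt=4\sqrt{S\delta\bar p}.$$
Thus $S\le4\sqrt{S\delta\bar p}+\varepsilon\bar p$, which gives $\sqrt S\le4\sqrt{\delta\bar p}+\sqrt{\varepsilon\bar p}$. Taking $E$ to be the sure event, $\mathbb EQ\le2\sqrt S$. ∎

### A.4 Theorem 4.1

We describe the market by groups of buyers with unnormalized masses. Dividing by the total mass rescales all profits equally. A group *considers* a set of sellers and has a *value*. Its members assign that value to each considered seller and $-1$ to the others. A group is *shared* if it considers two sellers and *captive* if it considers one.

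#### The market

Sellers $0,1,2$ are *core* sellers, and sellers $3,\dots,n-1$ are *satellites*. We choose a small $\eta\in(0,1/8)$, then a small $d\in(0,\eta/4)$, then a large integer $L$. Put
$$K=50L^2,\qquad z_t=K^{L+1-t},\qquad a_t=t\bmod3,\qquad r_t=1-\frac1{4L}-\frac t{8L^2},$$
$$\kappa=d/z_0,\qquad s_k=\eta^{k-2},\qquad\rho=\tfrac12-2\eta.$$

The shared groups are as follows.

- *Ladder group* $t$, for $1\le t\le L$, considers $\{a_{t-1},a_t\}$. It has value $z_t$ and mass $r_t/z_t$.
- Each pair of core sellers has a group of value $1$. Its mass brings the total mass considering that pair to exactly $1/2$.
- Each satellite $k$ has a group that considers $\{0,k\}$, with value $s_k$ and mass $\rho/s_k$.

The total mass $Z$ of shared groups and their smallest value $s_{\min}$ depend only on $\eta$ and $n$. Give seller $i$ the *home price* $b_i=2^ib$, where $b>0$ is small enough that $b_{n-1}(Z+1)\le d/4$ and $b_{n-1}<s_{\min}$. The captive groups are as follows.

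- Seller $0$ has a group of mass $\kappa$ and value $z_0$. Sellers $1$ and $2$ each have a group of mass $\kappa$ and value $1$.
- Each seller $i\ne0$ has a group of value $b_i$ and mass $d/b_i$.
- Seller $0$ has a group of value $b_0$. Its mass brings the total mass of buyers who consider her to exactly $d/b_0$.

For a large integer $m$, define the *base prices* $x_j=m/(m+j-\frac12)$ for $j=1,\dots,m$. Let $\mathcal P\subset[0,z_0]$ contain $0$ and all the prices $b_i$, $s_k$, and $z_t$. Its levels in $[1/2,1]$ are exactly $1/2$, $1$, and the base prices. Elsewhere it is arbitrary. Taking $m$ large and adding levels outside $[1/2,1]$ makes the mesh $h$ as small as we like. We require $hZ_{\rm all}\le d$, where $Z_{\rm all}$ is the total mass of all groups.

A seller who posts a level $x\in[1/2,1]$ against a uniformly random base price wins their shared buyers with probability exactly
$$1/x-1.\tag{6}$$
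Indeed, at $x=x_j$ this probability is $(j-\frac12)/m$, and the two endpoints are immediate.

The following bounds hold even if the seller wins every buyer who considers her and can afford her price.

- **(F1)** At $x\in(z_{u+1},z_u]$ with $1\le u\le L$, she earns at most $r_u$ from ladder group $u$. She earns at most $2/K$ from the other shared groups and at most $d/K$ from captive groups. At $x>z_1$ she earns at most $d$ in total.
- **(F2)** At any price, she earns at most $1$ from shared groups and at most $2d$ from captive groups.
- **(F3)** At $x\le1/2$, a core seller earns at most $(1+\kappa)/2$.

Bound (F1) follows by summing a geometric series. At $\eta<x\le1$, a core seller's demand is at most $1+\kappa$, of which $1$ is shared. At $x\le\eta$, her revenue from shared groups is at most $\eta+\rho/(1-\eta)\le\frac12-\frac\eta2$, and $2d<\eta/2$. These observations and (F1) give (F2) and (F3).

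#### Nash equilibria

Consider any mixed Nash equilibrium. Let $i$ be a seller whose support contains the highest price in any support, and let $\tau$ be her revenue from shared groups at that price. She earns $\tau$ only through ties. If the price is positive, moving down one level wins those ties outright and gains at least $\tau-hZ_{\rm all}$. Hence $\tau\le d$, and her equilibrium profit is at most $3d$ by (F2).

Next suppose that seller $i$ has equilibrium profit at most $\beta$, where $2(\beta+d)<s_{\min}$, and that she shares a group with seller $j$. The buyers they share have mass at least $1/2$. Let $x$ be the lowest price in the support of $j$. If $x>0$, seller $i$ can win all these buyers by posting the highest level strictly below $\min(x,s_{\min})$. So $\min(x,s_{\min})/2-d\le\beta$, which forces $x\le2(\beta+d)$. Evaluated at $x$, the equilibrium profit of $j$ is at most $2d+2(\beta+d)Z$.

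Any two sellers are connected through at most two shared groups. So for sufficiently small $d$, every Nash equilibrium has total profit at most $C(\eta,n)\,d$. The constant does not depend on $L$.

#### The cartel

Let $w_t=(1-1/L)^t$ for $1\le t\le L$, and let $w_{L+1}=0$. For each core seller $i$, let $A_i=\sum_{t\le L:\,a_{t+1}=i}w_t$. Put
$$A=\min_iA_i,\qquad B=A\,\frac{1+\kappa}{1-\kappa}.$$
The $w_t$ decrease and are at most $1$, so $A_i-A\le1$. Also $A\to\infty$ as $L\to\infty$.

The outcome $\mu$ draws one of the following states with probability proportional to its weight.

| State | Weight | Recommended prices |
|---|---|---|
| Ladder state $t$, $1\le t\le L$ | $w_t$ | Seller $a_{t-1}$ posts $z_{t-1}$ and seller $a_t$ posts $z_t$. The third core seller $i=a_{t+1}$ posts a uniformly random base price with probability $A/A_i$, and her home price otherwise. Each satellite $k$ posts $s_k$. |
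| Base state | $B$ | The core sellers post independent, uniformly random base prices. Each satellite $k$ posts $s_k$. |
| Top state | $W=4/d$ | Seller $0$ posts $z_0$. All others post their home prices. |
| Home state | $4(W+2)/d$ | All sellers post their home prices. |

We check that every recommendation is a best response, conditional on receiving it. There are four kinds.

**1. A base price.** The ladder states in which a given core seller is told a base price have total weight $A$. So with conditional probability $A/(A+B)=(1-\kappa)/2$, both of her core rivals post prices above $1$. Otherwise they post independent random base prices. By (6), every level $x\in[1/2,1]$ earns
$$x\left[\kappa+\frac{1-\kappa}2+\frac{1+\kappa}2\Big(\frac1x-1\Big)\right]=\frac{1+\kappa}2.$$
By (F3), no lower price earns more. A price above $1$ wins shared buyers only in ladder states. By (F1) it earns at most the larger of $d$ and $\frac12(r_1+2/K)+1/K$, and both are below $1/2$.

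**2. The price $z_t$, for $1\le t\le L$.** Seller $a_t$ receives this recommendation in ladder state $t$ and, if $t<L$, in ladder state $t+1$. We compare revenues weighted by $w_t$ and $w_{t+1}$. Obedience wins ladder group $t$ in state $t$, so it earns at least $r_tw_t$. Consider a deviation to $x$.

- If $z_{t+1}<x<z_t$, her demand is unchanged and her price is lower.
- If $x>z_1$, she earns at most $2dw_t<r_tw_t$.
- Suppose $x\in(z_{u+1},z_u]$ with $1\le u<t$. The only rival who can be at $x$ or above is $a_{t-1}$, and only when $u=t-1$. She is not considered by group $t-1$, so she does not win group $u$. By (F1) she earns at most $6w_t/K<r_tw_t$.
- Suppose $x\in(z_{u+1},z_u]$ with $t<u\le L$. Rival $a_{t-1}$ is above $1$ only in state $t$, and rival $a_{t+1}$ only in state $t+1$. Group $u$ considers only one of these rivals, so she can win it in at most one of the two states. By (F1) she earns at most $r_uw_t+6w_t/K$. This is less than $r_tw_t$, because $r_t-r_u\ge1/(8L^2)>6/K$.
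- Suppose $x\le1$. In each of the two states, one core rival is above $1$ and the other posts a random base price or her home price. For $x\ge1/2$, (6) bounds the revenue in each state by $\kappa x+\frac x2+\frac x2(\frac1x-1)\le\frac12+\kappa$. For $x<1/2$, (F3) gives the same bound. The weighted revenue is therefore at most
$$(w_t+w_{t+1})\Big(\frac12+\kappa\Big)\le\Big(1-\frac1{2L}+2\kappa\Big)w_t<\Big(1-\frac3{8L}\Big)w_t\le r_tw_t.$$

**3. A home price, or $z_0$ for seller $0$.** Obedience earns at least $d$. Conditional on such a recommendation, the probability that some rival is away from her home price is at most $d/4$. For $z_0$, this event occurs only in ladder state $1$, whose weight is at most $1=Wd/4$. For a home price, it occurs with weight at most $W+2$, which is $d/4$ times the weight of the home state.

Consider a deviation by seller $i$ to $x>b_i$. If $x>z_1$, she earns at most $d$. Otherwise her revenue has three parts:

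- at most $d/K\le d/4$ from captive groups;
- at most $b_{n-1}Z\le d/4$ from shared groups when all rivals are at home;
- at most $d/4$ from shared groups in the remaining event, by (F2).

The total is below $d$.

Now consider $x\le b_i$. Seller $0$ earns at most $x\cdot d/b_0\le d$. For $i\ne0$, a price in $(b_i/2,b_i)$ has the same demand as $b_i$, and a price $x\le b_i/2$ earns at most $d/2+b_i(Z+1)<d$.

**4. The price $s_k$ for satellite $k$.** Seller $0$ posts more than $s_k$ unless she is at home. In the states with this recommendation, she is at home with weight at most $1$. For large $L$, obedience therefore earns at least $\rho/2>1/8$. A higher price earns nothing, and a price in $(b_k,s_k)$ has the same demand as $s_k$. A price at most $b_k$ earns at most $2d<1/8$.

Thus every seller has zero calibrated regret under $\mu$.

#### Profits

Fix $\eta$ and $d$, and let $L\to\infty$. The top and home states have bounded weight and $\kappa\to0$, so the total weight is $(4+o(1))A$. Ladder recommendations earn at least $\sum_tr_tw_t=(3-o(1))A$ in weighted revenue. Base recommendations earn $B$ for each core seller. Each satellite earns $\rho$ with probability $1-o(1)$. Hence
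$$\Pi(\mu)\ge\frac32+(n-3)\rho-o(1)\ge\frac n2-2n\eta-o(1).$$

To bound the monopoly profit, fix any prices. Credit the sales of each core pair to its cheaper seller, breaking ties by index. At most two sellers are credited, each with at most $1$ by (F2). Each satellite's shared group yields at most $1/2$, and captive groups yield at most $2d$ per seller. Hence
$$\Pi_{\rm mon}\le\frac{n+1}2+2nd.$$
Also $\Pi_{\rm mon}\ge\Pi(\mu)\ge1$ for large $L$. Choosing $\eta$, then $d$, then $L$ proves parts 1 and 2.

For part 3, a core seller's weighted revenue is at most $(1+o(1))A$ from ladder recommendations, exactly $B$ from base prices, and $O(1)$ from all other recommendations. Her profit is therefore at most $1/2+o(1)$. The fixed price $1/2$ earns at least $1/2$ whenever neither core rival is at home, which has probability $1-o(1)$. A satellite already posts the fixed price $s_k$ with probability $1-o(1)$. ∎

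### A.5 Corollary 4.3

Treat seller $i$'s recommendation as her private signal. Her signal, paired with the demand function induced by her rivals' recommendations, is independent and identically distributed across rounds. Since $R_i(\mu)=0$, the recommended price is optimal given the signal. A unilateral audit sees nothing beyond the data of this single-seller environment, so it passes her if it accepts optimization. A union bound over the $n$ sellers completes the proof. ∎
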